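# A determinant proof of the Gatto–Santiago presentation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gatto and Santiago gave generators and relations for the algebra of Schubert derivations on $\bigwedge^k A[X]/(p)$. Their theorem specializes to the presentations of the classical, quantum and equivariant cohomology of Grassmannians. We prove it in about a page, over any commutative ring, by using the characteristic polynomial of a companion matrix twice. The proof needs no symmetric polynomials, no Schur basis, and neither Pieri's nor Giambelli's formula. Giambelli's formula and the basis theorem follow afterwards in a few lines.

## 1. The theorem

Let $A$ be a commutative ring with unit, let $1\le k\le n$, and put
$$p=X^n+c_1X^{n-1}+\dots+c_n\in A[X],\qquad V=A[X]/(p).$$
The *Schubert derivations* are the $A$-linear operators $D_0=1,D_1,D_2,\dots$ on $\bigwedge V$ given by
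$$D_j(v_1\wedge\dots\wedge v_m)=\sum_{\substack{j_1+\dots+j_m=j\\ j_i\ge 0}}X^{j_1}v_1\wedge\dots\wedge X^{j_m}v_m .$$
Let $\mathcal A\subseteq \operatorname{End}_A(\bigwedge^kV)$ be the $A$-algebra generated by their restrictions to $\bigwedge^kV$. Put
$$\omega=1\wedge X\wedge\dots\wedge X^{k-1}.$$

To write the relations, let $S=A[T_1,\dots,T_k]$ be a polynomial ring. Let $e(t)\in S[t]$ be the unique polynomial of degree at most $k$ with
$$e(t)\,(1+T_1t+\dots+T_kt^k)\equiv1 \pmod{t^{k+1}}. \tag{1}$$
Put $c(t)=1+c_1t+\dots+c_nt^n$, and define $h_j,r_j\in S$ by
$$\frac1{e(t)}=\sum_{j\ge0}h_jt^j,\qquad \frac{c(t)}{e(t)}=\sum_{j\ge0}r_jt^j .$$
Thus $h_j=T_j$ for $1\le j\le k$, and $r_j=h_j+c_1h_{j-1}+\dots+c_j$ for $1\le j\le n$. Set
$$I=(r_{n-k+1},\dots,r_n),\qquad R=S/I .$$

**Theorem.** *The assignment $T_i\mapsto D_i$ induces an isomorphism of $A$-algebras*
$$A[T_1,\dots,T_k]/(r_{n-k+1},\dots,r_n)\;\cong\;\mathcal A .$$
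*Moreover, $I$ is the annihilator of $\omega$ in $S$. For $p=0$, that is, for $V=A[X]$, both statements hold with $I=0$.*

The isomorphism is the main result of Gatto and Santiago [GS, Theorem 4.8]. The other two assertions are their Theorem 4.7 and the part of their Corollary 4.5 that concerns $\bigwedge^k$. We use the numbering of the arXiv version.

**Comparison of notation.** The module $XA[X]/pXA[X]$ of [GS] is identified with $V$ by $\epsilon^i\leftrightarrow X^{i-1}$. There $e(t)$ is written as $1+\sum_{i=1}^k(-1)^i\Delta_{(2,\dots,i+1)}(\mathbf T)t^i$, which is the solution of (1) by Cramer's rule. Our $h_j$ and $r_j$ are therefore their $\widetilde D_j(\mathbf D_k)$ and $\widetilde D_j(\mathbf D_k,p)$, with $T_i$ in place of $D_i$.

They assume that $A$ is graded, with $A_0=\mathbb Z$ and $c_i\in A_i$. We do not need this. When it holds, the isomorphism is graded, with $\deg T_i=\deg D_i=i$.

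For example, if $k=2$ and $n=4$, then $e(t)=1-T_1t+(T_1^2-T_2)t^2$ and
$$h_3=2T_1T_2-T_1^3,\qquad h_4=T_2^2+T_1^2T_2-T_1^4 .$$
Taking $p=X^4$ or $p=X^4+q$ gives the usual presentations of $H^*(G(2,4))$ and $QH^*(G(2,4))$, as in [GS, 4.10].

## 2. Previous proofs, and what is new

Gatto [G] treated the classical and small quantum cases. There are two established approaches to general $p$.

* **Derivations.** The proof in [GS] uses Pieri's formula, Giambelli's formula, and the fact that Schur determinants form a basis of the polynomial ring. These settle the case $p=0$. The ideal of relations is then computed with a second derivation, attached to a basis adapted to $p$.

* **Symmetric polynomials.** Laksov and Thorup [LT1] proved that $\bigwedge^kA[X]$ is free of rank one over the symmetric polynomials in $k$ variables. They expressed each wedge as a determinant of residues times the generator. In [LT2] they relate $\bigwedge^kV$ to the universal factorization algebra of $p$. See [L] for an exposition, and [BN, §§1 and 4] for an account of the ring $R$ based on [LT1].

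The shortest earlier route that I know is the second. Written out in full, it has four stages:

1. Identify wedges with alternating polynomials and divide by the Vandermonde determinant.
2. Apply the fundamental theorem of symmetric polynomials.
3. Prove the determinantal formula.
4. Use that formula to find the ideal corresponding to the kernel of $\bigwedge^kA[X]\to\bigwedge^kV$.

More recent work [AN, KV] connects this picture with the Satake correspondence and with geometric Schubert classes.

**What is new** is a proof that bypasses the structure theory of $\bigwedge^kA[X]$. Both approaches above show that $P\mapsto P(D)\omega$ is bijective and express the basis wedges in this form. The presentation needs only that this map is well defined and injective on $R$, and for injectivity a left inverse is enough. Over $R$, the polynomial $p$ has a monic factor $f$ of degree $k$. Reducing $k$ vectors modulo $f$ and taking their determinant gives the left inverse.

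Two ingredients have precedents. Step 2 below is the Cayley–Hamilton theorem for exterior algebras of Gatto and Scherbak [GSc, Corollary 1.2], with their argument condensed to one identity. The map in Step 3 agrees with the Laksov–Thorup residue, as Section 4 shows. I claim no novelty for either ingredient alone. The contribution, which I have not seen elsewhere, is that together they prove the presentation without any of the four stages above. No result of the cited papers is used.

## 3. Proof of the theorem

Linear maps and wedge products are extended to formal power series in the usual way. The series $D(t)=\sum_jD_jt^j$ multiplies each factor of a wedge by $(1-tX)^{-1}$. Its inverse is therefore
$$E(t)(v_1\wedge\dots\wedge v_m)=(1-tX)v_1\wedge\dots\wedge(1-tX)v_m .$$
The operator $E(t)$ preserves wedge products, and on $\bigwedge^mV$ it is a polynomial in $t$ of degree at most $m$.

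We use one standard fact: the companion matrix of a monic polynomial $g$ has characteristic polynomial $g$. Equivalently, if $B$ is a commutative ring and $g\in B[X]$ is monic of degree $m$, then
$$\det\bigl(1-tX\ \big|\ B[X]/(g)\bigr)=t^m g(1/t). \tag{2}$$

**Step 1: the generators.** Both $D(s)D(t)$ and $D(t)D(s)$ multiply each factor of a wedge by $(1-sX)^{-1}(1-tX)^{-1}$. So the $D_j$ commute, and $T_i\mapsto D_i$ defines a homomorphism $\varphi:S\to\mathcal A$.

On $\bigwedge^kV$, both $\varphi(e(t))$ and $E(t)$ have degree at most $k$ and are inverse to $D(t)$ modulo $t^{k+1}$. Hence they are equal. Taking inverses gives $\varphi(h_j)=D_j$ for all $j$, so $\varphi$ is surjective.

**Step 2: the relations hold.** By (2) with $g=p$, the operator $E(t)$ acts on the top exterior power $\bigwedge^nV$ as the scalar $c(t)$. So for $\alpha\in\bigwedge^kV$ and $\beta\in\bigwedge^{n-k}V$,
$$\bigl(c(t)D(t)\alpha\bigr)\wedge\beta=E(t)\bigl(D(t)\alpha\wedge\beta\bigr)=\alpha\wedge E(t)\beta .$$
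The right side has degree at most $n-k$ in $t$. Thus $(\varphi(r_j)\alpha)\wedge\beta=0$ for $j>n-k$. As $\beta$ runs through the basis wedges, these products give, up to sign, all the coordinates of $\varphi(r_j)\alpha$. Therefore $\varphi(r_j)=0$ for $j>n-k$, and $I\subseteq\ker\varphi$.

**Step 3: there are no other relations.** By the definition of $I$, in $R[t]$ we have
$$c(t)\equiv e(t)\,(r_0+r_1t+\dots+r_{n-k}t^{n-k})\pmod{t^{n+1}} .$$
Both sides have degree at most $n$, so they are equal. Substitute $t=1/X$ and multiply by $X^n$. This shows that $f=X^ke(1/X)$, which is monic of degree $k$, divides $p$ in $R[X]$.

Reduction modulo $f$ is therefore a well-defined $A[X]$-linear map
$$V\longrightarrow L:=R[X]/(f),\qquad v\mapsto\bar v .$$
Taking determinants in the $R$-basis $1,X,\dots,X^{k-1}$ of $L$ gives an $A$-linear map
$$\delta:\textstyle\bigwedge^kV\to R,\qquad \delta(v_1\wedge\dots\wedge v_k)=\det(\bar v_1,\dots,\bar v_k),$$
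with $\delta(\omega)=1$.

By (2) with $g=f$, we have $\delta(E(t)\alpha)=e(t)\,\delta(\alpha)$. Replacing $\alpha$ by $D(t)\alpha$ gives $\delta(D(t)\alpha)=\delta(\alpha)/e(t)$. In particular, $\delta(D_i\alpha)=T_i\,\delta(\alpha)$ for $1\le i\le k$. Consequently
$$\delta\bigl(\varphi(P)\,\omega\bigr)=P \bmod I\qquad\text{for all }P\in S. \tag{3}$$
So $\varphi(P)\omega=0$ forces $P\in I$. Together with Step 2, this gives
$$I\subseteq\ker\varphi\subseteq\operatorname{Ann}_S(\omega)\subseteq I,$$
which proves the theorem for monic $p$.

If $p=0$ and $I=0$, Step 1 is unchanged and Step 2 is unnecessary. In Step 3, $f$ divides $p$ trivially, and the rest is unchanged. $\blacksquare$

## 4. Giambelli's formula and the basis theorem

The proof of the theorem is complete. We now recover the structure results on which the earlier proofs were built ([GS, 3.7–3.9], [LT1]). Put $h_j=0$ and $D_j=0$ for $j<0$.

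**Corollary.** *Let $p$ be monic as above, or let $p=0$ and $n=\infty$. The map $R\to\bigwedge^kV$, $P\mapsto\varphi(P)\omega$, is an isomorphism with inverse $\delta$. For all $a_1,\dots,a_k\ge0$,*
$$X^{a_1}\wedge\dots\wedge X^{a_k}=\det\bigl(D_{a_j-i+1}\bigr)_{1\le i,j\le k}\;\omega . \tag{4}$$
*In particular, the determinants $\det(h_{a_j-i+1})$ with $0\le a_1<\dots<a_k<n$ form an $A$-basis of $R$.*

*Proof.* By (3), the first assertion needs only surjectivity. We clear denominators, as in the classical evaluation of Cauchy's determinant. Let
$$\gamma=\frac1{1-t_1X}\wedge\dots\wedge\frac1{1-t_kX}=\sum_{a_1,\dots,a_k\ge0}t_1^{a_1}\cdots t_k^{a_k}\;X^{a_1}\wedge\dots\wedge X^{a_k}.$$
Then $E(t_1)\cdots E(t_k)\gamma$ is the wedge of the $k$ polynomials $\prod_{i\ne j}(1-t_iX)$, for $1\le j\le k$. Each has degree less than $k$ in $X$, so this wedge equals $b\,\omega$ for some $b\in A[t_1,\dots,t_k]$. Hence
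$$\gamma=b\,D(t_1)\cdots D(t_k)\,\omega .$$
Every coefficient of $\gamma$ therefore lies in $\mathcal A\omega$. These coefficients span $\bigwedge^kV$, which proves surjectivity.

For (4), define $R$-linear forms $\ell_1,\dots,\ell_k$ on $R[X]$ by $\ell_i(X^a)=h_{a-i+1}$. For $a\geq 0$, the value $\ell_i(X^af)$ is the coefficient of $t^{a+k-i+1}$ in $e(t)\sum_jh_jt^j=1$. This is zero because $a+k-i+1\ge1$. So the $\ell_i$ descend to $L$.

Their matrix on the basis of $L$ is $(\ell_i(X^{j-1}))=(h_{j-i})$, which is unitriangular. It follows that
$$\delta(v_1\wedge\dots\wedge v_k)=\det\bigl(\ell_i(\bar v_j)\bigr). \tag{5}$$
Thus $\delta(X^{a_1}\wedge\dots\wedge X^{a_k})=\det(h_{a_j-i+1})$, and applying $\delta^{-1}$ gives (4). The last assertion holds because $\delta$ carries the standard basis of $\bigwedge^kV$ to a basis of $R$. $\blacksquare$

The value $\ell_i(g)$ is the coefficient of $X^{-1}$ in $X^{k-i}g/f$, expanded in descending powers of $X$. So (5) identifies $\delta$, up to ordering conventions, with the residue $\operatorname{Res}(v_1/f,\dots,v_k/f)$ of [LT1].
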